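\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\asqnk}{ASq(n,k)}
\newcommand{\eps}{\varepsilon}

\title[Almost square permutations and rook placements]{Almost square permutations are counted by rook placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of a permutation is external if it is a record in one of the four directions, and internal otherwise. Borga, Duchi and Slivken found the asymptotic number of permutations with $n$ external and $k=o(\sqrt n)$ internal points. We give a short, self-contained proof of their theorem. It bounds this number from both sides by counting placements of $k$ non-attacking rooks in tilted rectangles, and these counts reduce to Vandermonde's identity. The only probabilistic input is a tail bound for the maximum of a simple random walk. The same two bounds give an explicit error term, as well as the permuton limits for $k=o(n)$.
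\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi$ of $[N]=\{1,\dots,N\}$ is drawn as the set of points $(x,\pi(x))$ in the grid $[N]^2$. Each of these points is the apex of four open quadrants. The point is \emph{external} if one of its quadrants contains no point of $\pi$, which is to say that it is a left-to-right or right-to-left minimum or maximum. Otherwise it is \emph{internal}. Let $\asqnk$ be the set of permutations with $n$ external and $k$ internal points. Its elements are called \emph{almost square}, and those of $Sq(n)=ASq(n,0)$ are called \emph{square}.

Mansour and Severini \cite{MS} counted square permutations exactly, and other derivations of their formula appear in \cite{DP,ALRVW}. Duchi \cite{Duchi} explained its dominant term by encoding a square permutation with two binary words and a mark. Using a similar encoding, Borga and Slivken \cite{BS} showed that a large square permutation typically lies close to the boundary of a rectangle with sides of slope $\pm1$.

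Internal points were brought in by Disanto, Duchi, Rinaldi and Schaeffer \cite{DDRS}, who proved that the generating function is algebraic for each fixed $k$ and computed it for $k\le3$. The asymptotics for general $k$ are due to Borga, Duchi and Slivken \cite{BDS}; see also the thesis \cite{Borga}. Set
\[
a_{n,k}=\frac{k!\,2^{k+1}n^{2k+1}4^{n-3}}{(2k+1)!}.
\]
The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BDS}}]\label{thm:main}
If $n\to\infty$ and $k=o(\sqrt n)$, then
\[
|\asqnk|\sim a_{n,k}\sim\frac{k!\,2^kn^{2k}}{(2k+1)!}\,|Sq(n)|.
\]
\end{theorem}

The proof gives an error term at no extra cost.

\begin{theorem}\label{thm:error}
As $n\to\infty$, uniformly for $0\le k\le n/25$,
\[
\log\frac{|\asqnk|}{a_{n,k}}=O\left(\frac{k+1}{\sqrt n}+\frac{k^2}{n}\right).
\]
\end{theorem}

For $1\le k=o(n)$ the right-hand side is $o(k)$, so this also contains \cite[Theorem 1.2]{BDS}.

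The proof in \cite{BDS} starts from a square permutation and inserts the internal points one after another. It separates regular square permutations, defined by a list of moderate deviation estimates called the Petrov conditions, from irregular ones. It then imports the injectivity of the encoding from \cite{Duchi}, and the bijection and shape estimate for regular permutations from \cite{BS}.

We use none of these results, but we do use three ideas from those papers. The encoding by two words and a mark is Duchi's. The decoding by four monotone matchings, which succeeds when opposite sides of the rectangle are far apart, follows Borga and Slivken. The principle that $k$ internal points weight a rectangle by the $k$-th power of its area is that of Borga, Duchi and Slivken.

The simplification comes from two changes. First, we put the internal points in the code, as a rook placement, and detect empty quadrants by counting letters (Lemma~\ref{lem:excess}). This removes the insertion procedure. Second, we let the error in the position of the rectangle depend on the two words, and average over the words only at the very end. The bounds then hold for \emph{every} pair of words, so the count needs no regularity conditions and has no exceptional set. Moreover the error is typically of order $\sqrt n$, which is the precision that the range $k=o(\sqrt n)$ calls for.

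Our bounds also recover the limit shapes found in \cite{BDS}, which are stated in terms of permutons \cite{HKMRS,BFW}. For a permutation $\pi$ of size $N$, let $\mu_\pi$ be the probability measure on $[0,1]^2$ that spreads mass $1/N$ uniformly over each cell of the rescaled grid occupied by $\pi$. For $z\in[0,1]$, consider the rectangle with vertices $(z,0)$, $(0,z)$, $(1-z,1)$, $(1,1-z)$. Let $\mu^z$ give each of its sides a uniformly spread mass equal to half of the horizontal length of that side. Measures carry the weak topology, and random objects are written in bold.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{BDS}}]\label{thm:permuton}
Let $\bm\pi_n$ be uniform in $\asqnk$, and let $n\to\infty$. If $k$ is fixed, then $\mu_{\bm\pi_n}$ converges in distribution to $\mu^{\bm z}$, where $\bm z$ has the $\mathrm{Beta}(k+1,k+1)$ law. If $k\to\infty$ and $k=o(n)$, then $\mu_{\bm\pi_n}$ converges in distribution to $\mu^{1/2}$.
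\end{theorem}

We do not revisit the results of \cite{BDS} on $321$-avoiding permutations.

\subsection*{Outline of the paper}
Section~\ref{sect:code} defines the code. Section~\ref{sect:rect} shows that the positions available to internal points lie between two rectangles. Section~\ref{sect:enum} counts rook placements and proves Theorems~\ref{thm:main} and~\ref{thm:error}. Section~\ref{sect:permuton}, on which the enumeration does not depend, proves Theorem~\ref{thm:permuton}.

Throughout, $n\ge2$, $k\ge0$ and $N=n+k$. We write $u_+=\max(u,0)$.

\section{A code for almost square permutations}\label{sect:code}

\subsection{Types}
We name quadrants, and corners of the grid, by the directions $DL$, $DR$, $UL$, $UR$ (down or up, left or right). A quadrant is \emph{empty} if it contains no point of the permutation. We need one geometric fact about two distinct points $p,q$ of a permutation:
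\begin{equation}\label{eq:order}
\text{if the $DL$-quadrant of $p$ and the $DR$-quadrant of $q$ are empty, then $p$ is left of $q$.}
\end{equation}
Indeed, otherwise the lower point would lie in the empty quadrant of the higher one. In the same way, $UL$ is left of $UR$, $DL$ is below $UL$, and $DR$ is below $UR$.

Suppose that some points of a permutation are given a \emph{type} in $\{DL,DR,UL,UR\}$. Such a point labels its column with the first letter of its type, and its row with the second. The types are \emph{correct} if every point of type $Q$ has an empty $Q$-quadrant.

\begin{definition}
A \emph{standard typing} gives correct types to all the external points, in such a way that the first column is labeled $U$, the last column $D$, the bottom row $L$ and the top row $R$.
\end{definition}

Every permutation of size $N\ge2$ has a standard typing. Give the leftmost, highest, rightmost and lowest points the types $UL$, $UR$, $DR$ and $DL$, and give each other external point the direction of any of its empty quadrants. The only conflict arises for a point at $(1,1)$, $(1,N)$, $(N,N)$ or $(N,1)$. There the prescribed letters spell $UL$, $UR$, $DR$ or $DL$ respectively, and that type is correct.

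\subsection{Encoding and decoding}
Let $\cW_n$ be the set of pairs of words $X\in\{U,D\}^n$, $Y\in\{L,R\}^n$ with $X_1=U$, $X_n=D$, $Y_1=L$ and $Y_n=R$. Thus $|\cW_n|=4^{n-2}$. A \emph{placement} is a set of $k$ points of $\Z^2$, no two in the same row or column. For $(X,Y)\in\cW_n$ and $m\in\Z$, put
\begin{equation}\label{eq:mQ}
m_{DL}=m,\qquad m_{DR}=|X|_D-m,\qquad m_{UL}=|Y|_L-m,\qquad m_{UR}=n-|X|_D-|Y|_L+m,
\end{equation}
where $|X|_D$ is the number of letters $D$ in $X$, and similarly for $|Y|_L$.

\begin{definition}
A \emph{code} is a quadruple $(X,Y,m,P)$ in which $(X,Y)\in\cW_n$, the four integers \eqref{eq:mQ} are nonnegative, and $P\subset[N]^2$ is a placement.
\end{definition}

A standard typing of $\pi\in\asqnk$ has a code: $X$ lists the column labels from left to right, $Y$ lists the row labels from bottom to top, $m$ is the number of points of type $DL$, and $P$ is the set of internal points. Then $m_Q$ is the number of points of type $Q$.

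Conversely, any code can be \emph{decoded}. Write $X$ on the $n$ columns and $Y$ on the $n$ rows that avoid $P$. For each $Q$, take the $m_Q$ columns nearest to the corner $Q$ among those labeled with the first letter of $Q$. Likewise take the $m_Q$ nearest rows labeled with its second letter. Counting from that corner, put a point of type $Q$ where the $i$-th of these columns meets the $(m_Q+1-i)$-th of these rows, for $1\le i\le m_Q$. By \eqref{eq:mQ}, every labeled row and column is used once. Together with $P$, these points therefore form a permutation, although their types need not be correct.

\begin{example}
The permutation $3641725$, drawn below with its labels, has the single internal point $(3,4)$. Its code is $(UUDUDD,\ LRLRLR,\ 1,\ \{(3,4)\})$.
\[
\begin{tikzpicture}[scale=.38]
\draw[gray] (.5,.5) rectangle (7.5,7.5);
\foreach \x/\y in {1/3,2/6,4/1,5/7,6/2,7/5} {\fill (\x,\y) circle (.2);}
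\draw[thick] (3,4) circle (.22);
\foreach \x/\lab in {1/U,2/U,4/D,5/U,6/D,7/D} {\node at (\x,-.1) {\scriptsize$\lab$};}
\foreach \y/\lab in {1/L,2/R,3/L,5/R,6/L,7/R} {\node at (-.1,\y) {\scriptsize$\lab$};}
\end{tikzpicture}
\]
\end{example}

\begin{lemma}\label{lem:inj}
Decoding the code of a standard typing of $\pi$ returns $\pi$ and its types.
\end{lemma}

\begin{proof}
By \eqref{eq:order} and its analogues, the points of type $DL$ occupy the leftmost $m$ columns labeled $D$ and the lowest $m$ rows labeled $L$. They form a decreasing sequence, since their $DL$-quadrants are empty. So they are the points placed by the decoding. The other types are symmetric.
\end{proof}

\subsection{Detecting empty quadrants}
Fix a code. For $p\in[N]^2$ define
\[
e_{DL}(p)=\#\{\text{$D$-columns strictly left of $p$}\}+\#\{\text{$L$-rows strictly below $p$}\}-m_{DL}.
\]
Define $e_Q(p)$ for the other directions by symmetry, using the two letters of $Q$, the columns and rows strictly nearer than $p$ to the corner $Q$, and the number $m_Q$. By construction, a decoded point $p$ of type $Q$ has $e_Q(p)=(i-1)+(m_Q-i)-m_Q=-1$.

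\begin{lemma}\label{lem:excess}
Suppose that the types of the decoded permutation are correct, and let $p$ be one of its points, not of type $Q$. Then $e_Q(p)\ge0$, with equality if the $Q$-quadrant of $p$ is empty.
\end{lemma}

\begin{proof}
Say $Q=DL$. The number $e_{DL}(p)+m$ counts the points of type $DL$ or $DR$ left of $p$, plus the points of type $DL$ or $UL$ below $p$. Each of the $m$ points of type $DL$ is counted at least once, because $p$ is not in its $DL$-quadrant. If the $DL$-quadrant of $p$ is empty, none of them is counted twice, and by \eqref{eq:order} and its analogue no point of type $DR$ or $UL$ is counted.
\end{proof}

\section{Internal points and tilted rectangles}\label{sect:rect}

For $(X,Y)\in\cW_n$, let $M\ge1$ be the largest absolute difference between the numbers of occurrences of the two letters in a block of consecutive letters of $X$ or of $Y$. Put
\[
\delta=2(M+k+1),\qquad h=\lfloor n/2\rfloor,\qquad m'=h-m.
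\]
Note that $\delta$ does not depend on $m$ or $P$. Since $|X|_D$ and $|Y|_L$ are within $M/2$ of $n/2$, \eqref{eq:mQ} shows that
\begin{equation}\label{eq:mapprox}
m_{DL},\,m_{UR}\ \text{ are within $M$ of $m$},\qquad m_{UL},\,m_{DR}\ \text{ are within $M$ of $m'$}.
\end{equation}
We give a point $p=(x,y)$ the tilted coordinates $s=(x+y-N-1)/2$ and $t=(x-y)/2$. For integers $a,b\ge0$, consider the rectangular board
\[
\cB(a,b)=\{p\in\Z^2:\ -a<s\le a,\ -b<t\le b\}.
\]

\begin{lemma}\label{lem:linear}
For every code and every $p\in[N]^2$, the numbers $e_{DL}(p)$, $e_{UR}(p)$, $e_{UL}(p)$, $e_{DR}(p)$ differ by less than $\delta$ from
\[
m'+s,\qquad m'-s,\qquad m+t,\qquad m-t,
\]
respectively.
\end{lemma}

\begin{proof}
Among $j$ consecutive columns at most $k$ are unlabeled, and the others spell a block of $X$. Hence
\begin{equation}\label{eq:half}
\text{each letter occurs on $j$ consecutive columns $j/2$ times, up to an error of $(M+k)/2$,}
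\end{equation}
and the same holds for rows. So $e_Q(p)+m_Q$ is within $M+k$ of half the $\ell^1$-distance from $p$ to the corner $Q$. This half distance is $(N-1)/2$ plus $s$, $-s$, $t$ or $-t$, respectively. Now replace $(N-1)/2$ by $h=m+m'$, and $m_Q$ by $m$ or $m'$ using \eqref{eq:mapprox}. The total error is at most $(M+k)+(k+1)/2+M<\delta$.
\end{proof}

The next two lemmas are converse to each other, up to the sign of $\delta$.

\begin{lemma}\label{lem:upper}
The code of a standard typing satisfies $m,m'\ge-\delta$ and $P\subset\cB(m'+\delta,m+\delta)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mapprox}, since $m_Q\ge0$. If $p\in P$, then $e_Q(p)\ge0$ for all $Q$ by Lemmas~\ref{lem:inj} and~\ref{lem:excess}. Lemma~\ref{lem:linear} then gives $|s|<m'+\delta$ and $|t|<m+\delta$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(X,Y)\in\cW_n$, let $m,m'\ge\delta$, and let $P\subset\cB(m'-\delta,m-\delta)$ be a placement. Then $(X,Y,m,P)$ is the code of a standard typing of some $\pi\in\asqnk$, and $\pi$ has no other standard typing.
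\end{lemma}

\begin{proof}
The $m_Q$ are nonnegative by \eqref{eq:mapprox}. The points of $P$ satisfy $|s|+|t|\le h-2\delta\le(N-1)/2$, so they lie in $[N]^2$. Thus we have a code; let $\pi$ be its decoding. We claim that
\begin{equation}\label{eq:positive}
e_Q(p)>0\quad\text{if $p\in P$, or if the type of $p$ is the direction $\bar Q$ opposite to $Q$.}
\end{equation}
For $p\in P$ this is immediate from Lemma~\ref{lem:linear}. In the second case $e_{\bar Q}(p)=-1$, while the same lemma gives $e_Q(p)+e_{\bar Q}(p)>2\min(m,m')-2\delta\ge0$.

We next check that the types are correct. Suppose that a point $q$ of $\pi$ lies in the $DL$-quadrant of a point $p$ of type $DL$. By construction $q$ does not have type $DL$, $DR$ or $UL$. Hence $e_{DL}(q)>0$ by \eqref{eq:positive}, which contradicts $e_{DL}(q)\le e_{DL}(p)=-1$. The other types are symmetric.

Lemma~\ref{lem:excess} now applies, and shows that the $Q$-quadrant of $p$ is nonempty in both cases of \eqref{eq:positive}. By the first case, the points of $P$ are internal. So $\pi\in\asqnk$, and its typing is standard with the given code. By the second case, another standard typing cannot change both letters of a type. Nor can it change just one. If it exchanged $UL$ and $DL$, say, the point would have nothing to its left, so it would lie in the first column, whose label is prescribed.
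\end{proof}

\section{Asymptotic enumeration}\label{sect:enum}

Let $\rho(a,b)$ be the number of placements contained in $\cB(a,b)$. For $\ell\in\Z$, let $T(\ell)$ be the sum of $\rho(a,b)$ over all $a,b\ge0$ with $a+b=\ell$. Every permutation in $\asqnk$ has a code, which determines it by Lemma~\ref{lem:inj}, and the codes in Lemma~\ref{lem:lower} give distinct permutations. Lemmas~\ref{lem:upper} and~\ref{lem:lower} therefore yield
\begin{equation}\label{eq:sandwich}
\sum_{(X,Y)\in\cW_n}T(h-2\delta)\ \le\ |\asqnk|\ \le\sum_{(X,Y)\in\cW_n}T(h+2\delta).
\end{equation}
From now on $r=2k+1$.

\begin{lemma}\label{lem:rooks}
We have $\rho(a,b)\le(8ab)^k/k!$, and for every $\ell\in\Z$,
\[
\frac{8^kk!}{r!}\,(\ell-r)_+^r\le T(\ell)\le\frac{8^kk!}{r!}\,(\ell+r)_+^r.
\]
\end{lemma}

\begin{proof}
On $\cB(a,b)$, the sum $x+y$ ranges over $4a$ consecutive integers and $x-y$ over $4b$ consecutive integers, subject to having equal parity. So the board has $8ab$ points, and at most $4b$ of them lie in any row or column. When rooks are placed one at a time, the first $j$ leave between $8b(a-j)$ and $8ab$ choices for the next. Hence
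\[
8^kk!\binom ak\binom bk\le 8^kb^k\binom ak\le\rho(a,b)\le\frac{(8ab)^k}{k!}\le 8^kk!\binom{a+k}k\binom{b+k}k.
\]
For $\ell\ge0$, sum over $a+b=\ell$ using Vandermonde's identity $\sum_{a+b=\ell}\binom ak\binom bk=\binom{\ell+1}{r}$. This gives $8^kk!\binom{\ell+1}r\le T(\ell)\le8^kk!\binom{\ell+r}r$, which implies the claim. For $\ell<0$ we have $T(\ell)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:error}]
Observe that
\begin{equation}\label{eq:ank}
a_{n,k}=4^{n-2}\,\frac{8^kk!}{r!}\left(\frac n2\right)^r,
\end{equation}
and that $h\pm(2\delta+r)$ is within $3\delta$ of $n/2$. Choose the pair of words uniformly in $\cW_n$. Then \eqref{eq:sandwich} and Lemma~\ref{lem:rooks} give, for all $n\ge2$ and $k\ge0$,
\begin{equation}\label{eq:key}
\E\left[(1-\bm Z)_+^r\right]\le\frac{|\asqnk|}{a_{n,k}}\le\E\left[(1+\bm Z)^r\right],
\qquad\text{where }\ \bm Z=\frac{6\bm\delta}n=\frac{12(\bm M+k+1)}n.
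\end{equation}

It remains to see that $\bm V=\bm M/\sqrt n$ has Gaussian tails. The free letters of the two words are the steps of two simple random walks of length $n-2$. If $\bm S$ is the largest absolute value reached by either walk, then $\bm M\le2\bm S+2$. The maximal form of Hoeffding's inequality \cite{Hoeffding} states that a simple random walk $(\bm W_j)$ satisfies $\prob(\max_{j\le n}|\bm W_j|\ge u)\le2e^{-u^2/(2n)}$ for $u>0$. Thus $\prob(\bm S\ge u)\le4e^{-u^2/(2n)}$. Integrating gives $\E[e^{\bm S^2/(4n)}]\le5$, and so
\begin{equation}\label{eq:gauss}
\E\big[e^{\bm V^2/32}\big]\le6.
\end{equation}
It follows that $\E[\bm V]=O(1)$, and that $\log\E[e^{\theta\bm V}]=O(\theta+\theta^2)$ for $\theta\ge0$. For the latter, use $\E[e^{\theta\bm V}]\le\E[e^{\bm V}]^\theta$ when $\theta\le1$, and $\theta\bm V\le\bm V^2/32+8\theta^2$ when $\theta\ge1$.

Taking $\theta=12r/\sqrt n$, the right-hand side of \eqref{eq:key} is at most
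\[
\E\big[e^{r\bm Z}\big]=e^{12r(k+1)/n}\,\E\big[e^{\theta\bm V}\big]=e^{O(r/\sqrt n+r^2/n)}.
\]
If $k\le n/25$ and $n$ is large, then $\E[\bm Z]\le1/2$. By Jensen's inequality, the left-hand side of \eqref{eq:key} is then at least
\[
(1-\E[\bm Z])^r\ge e^{-2r\E[\bm Z]}=e^{-O(r/\sqrt n+r^2/n)}.
\]
This proves Theorem~\ref{thm:error}. For $k=o(\sqrt n)$ both exponents tend to $0$, so $|\asqnk|\sim a_{n,k}$. The case $k=0$ reads $|Sq(n)|\sim2n4^{n-3}$, which gives the second equivalence in Theorem~\ref{thm:main}.
\end{proof}

\section{Permuton limits}\label{sect:permuton}

In this section $k=o(n)$, so that $|\asqnk|=a_{n,k}e^{o(r)}$ by Theorem~\ref{thm:error}. Fix one standard typing of each permutation, and with it one code.

\begin{lemma}\label{lem:shape}
If the codes of $\pi_n\in\asqnk$ satisfy $\delta/h\to0$ and $m/h\to z$, then $\mu_{\pi_n}\to\mu^z$.
\end{lemma}

\begin{proof}
By the decoding rule and \eqref{eq:half}, the $i$-th point of type $Q$ is at horizontal distance $2i+O(\delta)$ and vertical distance $2(m_Q-i)+O(\delta)$ from the corner $Q$. By \eqref{eq:mapprox}, $2m_Q/N$ tends to $z$ for $Q=DL,UR$ and to $1-z$ for $Q=UL,DR$. After rescaling, the points of type $Q$ thus become evenly spread along the side of the rectangle facing the corner $Q$. Their mass $m_Q/N$ tends to half of the horizontal length of this side. The internal points have mass $k/N\to0$.
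\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:permuton}]
Let $\bm\delta$ and $\bm m$ now refer to the code of $\bm\pi_n$. By Lemma~\ref{lem:shape} and Skorokhod's representation theorem, it suffices to show that $\bm\delta/h\to0$ in probability and to find the limit law of $\bm m/h$. Fix $\eps\in(0,1)$.

For large $n$ we always have $\delta\le4n$. As in the derivation of \eqref{eq:key}, a given pair of words then accounts for at most $T(h+2\delta)\le4^{2-n}a_{n,k}25^r$ permutations. By \eqref{eq:gauss}, the proportion of pairs in $\cW_n$ with $\delta>\eps h$ is at most $e^{-cn}$ for large $n$, where $c=c(\eps)>0$. Therefore $\prob(\bm\delta>\eps h)\le25^re^{o(r)-cn}\to0$.

Next let $J$ be an interval. Lemma~\ref{lem:upper}, the bound $\rho(a,b)\le(8ab)^k/k!$ and \eqref{eq:ank} give
\begin{equation}\label{eq:anchor}
\prob\left(\frac{\bm m}h\in J,\ \bm\delta\le\eps h\right)\le e^{o(r)}\,\frac{r!}{k!^2}\cdot\frac1h\sum_{\substack{0\le m\le(1+\eps)h\\ m/h\in J}}\left(\frac mh+\eps\right)^k\left(1-\frac mh+\eps\right)^k.
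\end{equation}
If $k$ is fixed, the right-hand side is a Riemann sum. Letting $n\to\infty$ and then $\eps\to0$, we get
\[
\limsup_{n\to\infty}\prob(\bm m/h\in J)\le\frac{r!}{k!^2}\int_{J\cap[0,1]}u^k(1-u)^k\,du=\prob(\bm z\in J).
\]
Applied to complementary half-lines, this shows that $\bm m/h$ converges in distribution to $\bm z$.

If $k\to\infty$, fix $\eta\in(0,1/2)$ and let $J$ be $(-\infty,1/2-\eta]$ or $[1/2+\eta,\infty)$. Choose $\eps$ so small that $\gamma=(1+2\eps)^2-4\eta^2<1$. The sum in \eqref{eq:anchor} has at most $3h$ terms, each at most $(\gamma/4)^k$, and $r!/k!^2\le r4^k$. The bound is therefore at most $3r\gamma^ke^{o(r)}$, which tends to $0$. Hence $\bm m/h\to1/2$ in probability.
\end{proof}

\end{document}
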